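\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Restriction of Hodge ideals via strictness]{The restriction theorem for Hodge ideals via strictness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the restriction theorem of Musta\c{t}\u{a} and Popa for Hodge ideals, including the equality for general, and indeed all non-characteristic, hypersurfaces. The argument applies the strictness of the Hodge filtration to two standard exact sequences, and uses neither the $V$-filtration nor a log resolution.
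\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a reduced effective divisor on a smooth complex variety $X$. The sheaf $\shO_X(*D)$ of rational functions with poles along $D$ underlies a mixed Hodge module, and so it has a Hodge filtration $F_\bullet$. By \cite{Saito-B} this lies inside the pole order filtration, and the Hodge ideals $I_k(D)\subseteq\shO_X$ of \cite{MP1} are defined by
$$F_k\shO_X(*D)=I_k(D)\cdot\shO_X\big((k+1)D\big)\quad\text{for}\quad k\geq 0.$$

The purpose of this note is to give a simpler proof of the following result of Musta\c{t}\u{a} and Popa \cite[Theorem A]{MP2}, from which they derive subadditivity, semicontinuity, and inversion of adjunction for these ideals.

\begin{introtheorem}\label{restriction}
Let $H$ be a smooth divisor on $X$, no component of which lies in ${\rm Supp}(D)$, and put $D_H=D\vert_H$ and $D'_H=(D_H)_{\rm red}$. For all $k\geq 0$,
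\begin{equation}\label{main}
\shO_H\big(-(k+1)(D_H-D'_H)\big)\cdot I_k(D'_H)\subseteq I_k(D)\cdot\shO_H.
\end{equation}
Thus $I_k(D_H)\subseteq I_k(D)\cdot\shO_H$ when $D_H$ is reduced. Equality holds in \eqref{main} if $H$ is non-characteristic for $\shO_X(*D)$. In particular, a general member $H$ of a basepoint-free linear system satisfies $I_k(D_H)=I_k(D)\cdot\shO_H$.
\end{introtheorem}

The proof in \cite{MP2} computes $i^!\shO_X(*D)$, for the inclusion $i\colon H\hookrightarrow X$, in two ways: by base change on a log resolution, and by the $V$-filtration along $H$. The shortest earlier proof we know is due to Saito \cite[A.1]{Saito-MLCT}, and is the one followed in \cite[\S13]{MP3}. It dispenses with the resolution. It still needs the description of $i^!$ as the cone of the map ${\rm Var}$ from vanishing to nearby cycles, and the compatibility of $F$ with $V$. The equality statement is obtained in \cite{MP2} from Saito's computation of the $V$-filtration in the non-characteristic case \cite[Lemme 3.5.6]{Saito-MHP}, and in \cite[Theorem 16.1]{MP1}, for general $H$, from a log resolution.

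None of these tools appears below. If $t$ is a local equation of $H$, a section of $F_k\shO_H(*D'_H)$ is, by strictness, the residue of a section $w$ of $F_k\shO_X(*(D+H))$ with a simple pole along $H$. Again by strictness, $tw$ lies in $F_k\shO_X(*D)$, and this proves \eqref{main}. For the opposite inclusion we use the dual exact sequence, in which $\log t$ takes the place of $1/t$, and compare orders of poles. We do rely on the basic formalism of mixed Hodge modules, recalled in \S\ref{formalism}. Its construction involves the $V$-filtration, but it is equally a prerequisite for the proofs in \cite{MP2} and \cite{Saito-MLCT}.

The question of finding an argument parallel to the one for multiplier ideals is raised in \cite{MP2}. Our proof of \eqref{main} is modeled on the adjoint ideal argument in \cite[Theorem 9.5.1]{Lazarsfeld}, with strictness in place of local vanishing, and it gives the corresponding refinement.

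\begin{introproposition}\label{adjoint}
In the setting of Theorem \ref{restriction}, the ideal $J_k=\big(I_k(D+H):\shO_X(-kH)\big)$ is contained in $I_k(D)$, and restriction to $H$ gives an exact sequence
$$0\to I_k(D)\cdot\shO_X(-H)\to J_k\to \shO_H\big(-(k+1)(D_H-D'_H)\big)\cdot I_k(D'_H)\to 0.$$
\end{introproposition}

Two further ideas are borrowed. We follow \cite[A.1]{Saito-MLCT} in working directly with the Hodge filtration and with the open embedding of $X\smallsetminus D$. The computation with $\log t$ is an algebraic form of a classical device in the non-characteristic Cauchy problem: multiplying a solution by the Heaviside function, and then applying the equation, produces its Cauchy data.

\section{Background and preliminary results}

We use algebraic left $\Dmod$-modules. The trivial Hodge module on a smooth variety $Y$ is denoted by $\one_Y$. Its underlying $\Dmod_Y$-module is $\shO_Y$, with $F_{-1}=0$ and $F_0=\shO_Y$.

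Both results are local, and trivial away from $H$. We may therefore assume in their proofs that $X$ and $H$ are irreducible, that $D$ has an equation $h$, and that there are algebraic coordinates $x_1,\ldots,x_{n-1},t$ on $X$ with $H=(t=0)$. The dual vector fields are $\partial_1,\ldots,\partial_{n-1},\partial_t$. We write
$$i\colon H\hookrightarrow X,\qquad \alpha\colon X\smallsetminus H\hookrightarrow X,\qquad j\colon U=X\smallsetminus D\hookrightarrow X$$
for the inclusions. By definition, $(\shO_X(*D),F)$ underlies $j_*\one_U$.

\subsection{Mixed Hodge modules}\label{formalism}
We need the following facts from \cite{Saito-MHP} and \cite{Saito-MHM}; see also the summary in \cite[\S8.3]{HTT}.

\begin{enumerate}
\item[(a)] Morphisms of mixed Hodge modules are strict for $F$. Thus an exact sequence of mixed Hodge modules gives an exact sequence of $\Dmod$-modules, which stays exact after applying $F_k$ \cite[5.1.14]{Saito-MHP}.

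\item[(b)] Direct images and duality lift the corresponding functors on $\Dmod$-modules, and direct images are compatible with composition \cite[\S\S4.2--4.3]{Saito-MHM}. In particular, as $j$ is an affine open embedding, the functor $j_*j^{-1}$ is exact, and acts on the underlying $\Dmod_X$-modules by inverting $h$.

\item[(c)] If $(\cN,F)$ underlies a mixed Hodge module on $H$, its direct image by $i$ has, by definition, the underlying filtered module
$$i_+\cN=\bigoplus_{m\geq 1}\partial_t^{m-1}\otimes\cN,\qquad F_k\,i_+\cN=\bigoplus_{m\geq 1}\partial_t^{m-1}\otimes F_{k-m}\cN.$$
The Tate twist $(-1)$ replaces $F_k$ by $F_{k+1}$.

\item[(d)] The smooth divisor $H$ gives two exact sequences, dual to each other up to a Tate twist (see \cite[4.4.1]{Saito-MHM}):
\begin{gather*}
0\longrightarrow \one_X\longrightarrow \alpha_*\one_{X\smallsetminus H}\longrightarrow i_*\one_H(-1)\longrightarrow 0,\\
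0\longrightarrow i_*\one_H\longrightarrow \alpha_!\one_{X\smallsetminus H}\longrightarrow \one_X\longrightarrow 0.
\end{gather*}
\end{enumerate}

\subsection{Polar parts along $H$}
From now on we put
$$\cM=\shO_X(*D)\quad\text{and}\quad \cN=\shO_H(*D'_H),$$
each with its own Hodge filtration. Restriction of functions, $g\mapsto g\vert_H$, identifies $\cM/t\cM$ with $\cN$. Consider the module of polar parts along $H$, and its subsheaves given by the order of the pole:
$$\cQ=\cM[1/t]/\cM,\qquad \cQ_m=t^{-m}\cM/\cM\quad\text{for}\quad m\geq 0.$$
We denote classes in $\cQ$ by brackets. For $g\in\cM$, the class $[g/t]$ depends only on $u=g\vert_H$, and we also write it as $[u/t]$. Since
$$\partial_t^{m-1}[g/t]\equiv(-1)^{m-1}(m-1)!\,[g/t^m]\pmod{\cQ_{m-1}},$$
the map $\partial_t^{m-1}\otimes u\mapsto\partial_t^{m-1}[u/t]$ is an isomorphism $i_+\cN\simeq\cQ$, taking the first $m$ summands onto $\cQ_m$. We define $F_k\cQ$ to be the image of $F_{k+1}\,i_+\cN$. By (c), for $g\in\cM$ and $m\geq 1$ we then have
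\begin{equation}\label{leading}
[g/t^m]\in F_k\cQ+\cQ_{m-1}\iff g\vert_H\in F_{k-m+1}\cN.
\end{equation}

We will also use the $\Dmod_X$-module
$$\cL=\big(\cM[1/t]\oplus\cM\log t\big)/\cM=\cQ\oplus\cM\log t,$$
where the symbol $\log t$ is differentiated in the usual way, and the direct sums are of $\shO_X$-modules. It contains $\cQ$ as a $\Dmod_X$-submodule, with quotient $\cM$.

\begin{lemma}\label{sequences}
Give $\cM[1/t]=\shO_X(*(D+H))$ its Hodge filtration. There is a filtration $F$ on $\cL$, compatible with the order filtration on $\Dmod_X$, such that for every $k$ the natural maps give exact sequences
\begin{gather}
0\longrightarrow F_k\cM\longrightarrow F_k\big(\cM[1/t]\big)\longrightarrow F_k\cQ\longrightarrow 0,\label{star}\\
0\longrightarrow F_{k-1}\cQ\longrightarrow F_k\cL\longrightarrow F_k\cM\longrightarrow 0.\label{shriek}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $D=0$. We recall why the $\Dmod_X$-modules in (d) are the ones in the statement. The module underlying $\alpha_*\one_{X\smallsetminus H}$ is
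$$\shO_X[1/t]=\Dmod_X/\Dmod_X(\partial_1,\ldots,\partial_{n-1},\partial_t t).$$
By the Koszul resolution, its dual is $\Dmod_X/\Dmod_X(\partial_1,\ldots,\partial_{n-1},t\partial_t)$. This maps onto $\cL$ by $1\mapsto\log t$, and the map is an isomorphism since both sides have length two. As $\shO_X$ and $i_+\shO_H$ are simple and not isomorphic, the maps in (d) are the natural ones up to nonzero constants. Hence (a) gives the assertion.

For arbitrary $D$, apply the exact functor $j_*j^{-1}$ to (d). By (b), the underlying sequences become
$$0\to\cM\to\cM[1/t]\to\cQ\to 0\quad\text{and}\quad 0\to\cQ\to\cL\to\cM\to 0,$$
and $\cM$ and $\cM[1/t]$ carry their Hodge filtrations. Factoring the inclusion $H\cap U\hookrightarrow X$ through $U$, and through $j'\colon H\cap U\hookrightarrow H$, gives
$$j_*j^{-1}i_*\one_H\simeq i_*j'_*\one_{H\cap U}.$$
The right-hand side has underlying filtered module $(i_+\cN,F)$. The resulting isomorphism $\cQ\simeq i_+\cN$ is determined by its restriction to $U$, so up to a constant it is the one above. We conclude again by (a).
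\end{proof}

\subsection{Non-characteristic hypersurfaces}\label{nonchar}
The divisor $H$ is \emph{non-characteristic} for $\cM$ if for all $x\in H$ the covector $(x,dt)$ lies outside the characteristic variety $\Ch(\cM)$. (This is implied by the filtered condition used in \cite{MP2}.) We recall two standard points, in which Hodge theory plays no role.

First, if $H$ is non-characteristic and $x\in H$, then each $v\in\cM_x$ is annihilated by an operator of some total order $d\geq 1$ of the form
\begin{equation}\label{operator}
P=\partial_t^d+\sum_{e<d}P_e\partial_t^e,\qquad P_e\in\shO_{X,x}\langle\partial_1,\ldots,\partial_{n-1}\rangle.
\end{equation}
Indeed, $\Ch(\Dmod_Xv)\subseteq\Ch(\cM)$ is cut out by the principal symbols of the operators annihilating $v$. One of these symbols is therefore nonzero at $(x,dt)$. We multiply the corresponding operator on the left by $\partial_t$, to make its order positive, and then by a suitable unit.

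Second, a general member $H$ of a basepoint-free linear system is non-characteristic. Indeed, since $\cM$ is holonomic, $X$ has a finite stratification by smooth locally closed subvarieties $S$ such that $\Ch(\cM)\subseteq\bigcup_S T_S^*X$; see \cite[\S2.3 and \S E.3]{HTT}. By Bertini's theorem, a general $H$ is smooth and transverse to every $S$. By the same theorem, $D_H$ is reduced.

\section{Main results}

\subsection{Restriction theorem}
We write $(F_k\cM)\vert_H$ for the image of $F_k\cM$ in $\cN$, and work with stalks at a point $x\in H$.

\begin{proof}[Proof of Theorem \ref{restriction}]
Multiplication by $(h\vert_H)^{k+1}$ takes $F_k\cN$ onto the left-hand side of \eqref{main}, and $(F_k\cM)\vert_H$ onto the right-hand side. In view of \S\ref{nonchar}, it suffices to show that
$$F_k\cN\subseteq (F_k\cM)\vert_H,$$
with equality if $H$ is non-characteristic.

Let $u\in F_k\cN$, so that $[u/t]\in F_k\cQ$. By \eqref{star}, there is $w\in F_k(\cM[1/t])$ with $[w]=[u/t]$. This equality says that $tw\in\cM$ and $(tw)\vert_H=u$. Using \eqref{star} once more, we get
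$$tw\in\cM\cap F_k\big(\cM[1/t]\big)=F_k\cM,$$
which proves the inclusion.

Suppose now that $H$ is non-characteristic. Let $v\in F_k\cM$, and choose $P$ as in \eqref{operator} with $Pv=0$. The Leibniz rule gives
\begin{align}
P(v\log t)&\equiv(-1)^{d-1}(d-1)!\,[v/t^d]\pmod{\cQ_{d-1}},\label{Plog}\\
P[g/t^m]&\equiv(-1)^d\,\tfrac{(m+d-1)!}{(m-1)!}\,[g/t^{m+d}]\pmod{\cQ_{m+d-1}}\label{Ppole}
\end{align}
for $g\in\cM$ and $m\geq 1$. By \eqref{shriek}, we can lift $v$ to an element
$$w=v\log t+[g/t^m]\in F_k\cL,\qquad g\in\cM,\quad m\geq 0,$$
and we do so with $m$ as small as possible. Since $P$ has order $d$ and $Pv=0$, the same sequence shows that
$$Pw\in\cQ\cap F_{k+d}\cL=F_{k+d-1}\cQ.$$

If $m\geq 1$, then \eqref{Plog} and \eqref{Ppole} give $[g/t^{m+d}]\in F_{k+d-1}\cQ+\cQ_{m+d-1}$. By \eqref{leading} this means that $g\vert_H\in F_{k-m}\cN$, and by \eqref{leading} again that $[g/t^m]\in F_{k-1}\cQ+\cQ_{m-1}$. We can therefore lower $m$ by subtracting from $w$ an element of $F_{k-1}\cQ\subseteq F_k\cL$, a contradiction.

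Hence $m=0$ and $w=v\log t$. Now \eqref{Plog} gives $[v/t^d]\in F_{k+d-1}\cQ+\cQ_{d-1}$, and so $v\vert_H\in F_k\cN$ by \eqref{leading}.
\end{proof}

\subsection{Adjunction sequence}
We end by rewriting the first half of the argument in terms of ideals.

\begin{proof}[Proof of Proposition \ref{adjoint}]
Let $A_k=\{v\in\cM\mid v/t\in F_k(\cM[1/t])\}$. By \eqref{star} we have $A_k\subseteq F_k\cM$ and $A_k\cap t\cM=tF_k\cM$. By \eqref{star} and the case $m=1$ of \eqref{leading}, the image of $A_k$ in $\cN$ is $F_k\cN$. We thus have an exact sequence
$$0\longrightarrow tF_k\cM\longrightarrow A_k\longrightarrow F_k\cN\longrightarrow 0.$$
Note that $h^{k+1}A_k\subseteq I_k(D)\subseteq\shO_X$. A function $a\in\shO_X$ lies in $h^{k+1}A_k$ if and only if $t^ka/(th)^{k+1}\in F_k(\cM[1/t])$, that is, if and only if $t^ka\in I_k(D+H)$. Therefore $h^{k+1}A_k=J_k$, and it remains to multiply the sequence by $h^{k+1}$.
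\end{proof}

\end{document}
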